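\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\agl}{\mathrm{AGL}}
\newcommand{\agaml}{\mathrm{A}\Gamma\mathrm{L}}
\newcommand{\psl}{\mathrm{PSL}}
\newcommand{\pgl}{\mathrm{PGL}}
\newcommand{\pgaml}{\mathrm{P}\Gamma\mathrm{L}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Co}{\mathrm{Co}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Permutation groups, prescribed images, and idempotent generation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a permutation group of degree $n$. Ara\'ujo and Cameron studied the
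groups for which $\langle G,t\rangle\setminus G$ is idempotent-generated for
every map $t$ of rank $k$, and asked what happens if this is assumed only for
the maps whose image is one given $k$-set $I$. For $n\ge15$ and
$5\le k\le n-5$ we determine all such pairs $(G,I)$. Apart from the symmetric
and alternating groups there are exactly four, up to the action of the group.
They belong to $M_{23}$, $M_{24}$ and $\pgaml(2,32)$. For $k>n/2$ we show that
one image is as strong a hypothesis as all images together.

For $k=4$ there are further infinite families. We determine the pairs except
for two small groups and the groups with socle $\psl(2,q)$. Of the latter we
settle those with $q\equiv3\pmod4$ and those with $q$ a large power of~$2$.
Some open questions are listed at the end.
\end{abstract}

\section{Introduction}

Let $\Omega$ be a set of $n$ points, let $G\le S_n$ act on $\Omega$, and let $I$
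be a $k$-subset of $\Omega$, with $2\le k<n$. Write $T_n$ for the monoid of all
maps on $\Omega$, and $E(S)$ for the set of idempotents of a semigroup $S$. We
say that $G$ has the \emph{$I$-id property} if
\[
(\forall t\in T_n\mbox{ with }\Omega t=I)\quad
S:=\langle G,t\rangle\setminus G=\langle E(S)\rangle .
\]
The aim of this paper is to find the pairs $(G,I)$ with this property.

A group with the $I$-id property for \emph{every} $k$-set $I$ has the
\emph{$k$-id property} of Ara\'ujo and Cameron \cite{road}. They proved that, for
$k\ge6$ and $n\ge2k+1$, such a group contains $A_n$. For $k=4,5$ and $n\ge11$
they gave short lists, with some entries undecided \cite[Theorem 1.1]{road}.
They proposed the classification of the pairs $(G,I)$ as a problem. Our first
result shows that a single image leads to nearly the same conclusion as all
images, and does so on both sides of $n/2$.

\begin{theorem}\label{t:main}
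Let $n\ge15$ and $5\le k\le n-5$. Then $G$ has the $I$-id property if and only
if $G$ is $S_n$ or $A_n$, or one of the following holds:
\begin{enumerate}\itemsep0pt
\item $G=M_{24}$, $n=24$, $k=6$, and $I$ is not contained in an octad;
\item $G=M_{24}$, $n=24$ and $k=5$;
\item $G=M_{23}$, $n=23$, $k=5$, and $I$ is not contained in a block of
$S(4,7,23)$;
\item $G=\pgaml(2,32)$, $n=33$, $k=5$, and $I$ has trivial stabiliser.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:large}
Let $n\ge15$ and $n/2<k<n$. If $G$ has the $I$-id property for one $k$-set $I$,
then $G$ is $k$-homogeneous, and hence has the $k$-id property.
\end{theorem}

For $k=4$ the two properties are far apart.

\begin{theorem}\label{t:four}
Let $n\ge15$ and $k=4$. Suppose that $G$ is not $\agaml(1,32)$, $\Sz(8):3$, or a
group between $\psl(2,q)$ and $\pgaml(2,q)$, in its $2$-transitive action of
degree $32$, $65$ or $q+1$. Then $G$ has the $I$-id property if and only if one
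of the following holds:
\begin{enumerate}\itemsep0pt
\item $G$ is $S_n$, $A_n$, or $M_n$ with $n=23,24$;
\item $G$ is $\agl(m,2)$, $2^4:A_7$, $M_{22}$ or $M_{22}:2$, acting
$3$-transitively, and $I$ is not contained in a block of the invariant Steiner
system $S(3,4,2^m)$ or $S(3,6,22)$;
\item $G$ is $\Sp(2m,2)$, $2^{2m}:\Sp(2m,2)$, $2^4:A_6$ or $\Co_3$, acting
$2$-transitively, and $I$ contains two triples from each of the two orbits of
$G$ on triples.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:line}
Let $\psl(2,q)\le G\le\pgaml(2,q)$ and $I=\{\infty,0,1,\lambda\}$.
\begin{enumerate}\itemsep0pt
\item If $q\equiv3\pmod4$, then $G$ does not have the $I$-id property.
\item If $q$ is a sufficiently large power of $2$, then $G$ has the $I$-id
property if and only if $\lambda$ and $1+\lambda$ generate $\F_q^*$.
\end{enumerate}
\end{theorem}

These results fall short of a full solution of the problem. We do not treat
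$k\le3$ or $n<15$. For $k=4$ we leave open the two small groups, the case
$q\equiv1\pmod4$, and finitely many even $q$.

\medskip

The subject goes back to Howie's theorem \cite{howie} that the singular maps on
a finite set are products of idempotents. Ara\'ujo, Mitchell and Schneider
\cite{ams} found the groups for which $\langle G,t\rangle\setminus G$ is
idempotent-generated for every singular $t$. In particular, $S_n$ and $A_n$ have
the $I$-id property for all $I$.

The work closest to ours is that of Ara\'ujo, Bentz and Cameron \cite{et}, who
treat the corresponding question for regular semigroups. They study the
\emph{$k$-existential transversal property}, which asks that one orbit on
$k$-sets contain a transversal for every $k$-partition. This is necessary for
the $I$-id property, and Theorem~\ref{t:main} for $8\le k\le n/2$ is an easy
consequence of their results. What is new here is the range $k>n/2$ and the
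determination of the pairs for $4\le k\le7$. The use of partitions with $k-1$
singletons to bound $|G|$ from below comes from \cite{ut,et}.

We use the classification of $2$-homogeneous groups \cite{cam}, and standard
facts about individual groups and their geometries \cite{bvm,atlas,huppert}.
The calculations in this paper need no computer.

\medskip

Section~\ref{s:crit} translates the $I$-id property into a statement about blocks
of imprimitivity. Section~\ref{s:cand} finds the candidates for $4\le k\le n/2$,
and Sections~\ref{s:pos} and~\ref{s:33} decide them. Theorem~\ref{t:line} is
proved in Section~\ref{s:line}. Section~\ref{s:large} proves
Theorem~\ref{t:large} and completes the proof of Theorem~\ref{t:main}.
Section~\ref{s:prob} contains the open questions.

\section{The $I$-id property}\label{s:crit}

Put $O=IG$, and let $\vec O$ be the set of all orderings of members of $O$. The
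group $G\times S_k$ acts transitively on $\vec O$, with $S_k$ permuting
positions. We write $G_Y$ for the setwise stabiliser of $Y$.

Fix a $k$-partition $P$. Two tuples $x,y\in\vec O$ are \emph{perspective} if both
are transversals for some $P'\in PG$, with $x_i$ and $y_i$ in the same part of
$P'$ for each $i$. Let $\sim$ be the equivalence relation generated by
perspectivity. The following criterion is a form of Graham's description of
products of idempotents \cite{graham}; compare \cite[Theorem 1.2]{road}.

\begin{theorem}\label{t:crit}
$G$ has the $I$-id property if and only if, for every $k$-partition $P$, all
members of $\vec O$ are equivalent under $\sim$.
\end{theorem}

\begin{proof}
Let $t$ have kernel $P$ and image in $O$. Every rank $k$ element of
$\langle G,t\rangle$ has kernel in $PG$ and image in $O$. If a member of $O$ is a
transversal for a member of $PG$, then the idempotent with this image and kernel
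is a power of an element of $GtG$. So, for $x\ne y$, we have $x\sim y$ exactly
when a product of rank $k$ idempotents of $\langle G,t\rangle$ maps $x$ to $y$.

Suppose that $\sim$ has one class. Then each member of $PG$ has a transversal in
$O$. Given $u\in GtG$, let $x\in\vec O$ be a transversal for $\ker u$, and let
$e$ be the corresponding idempotent. Some product $w$ of idempotents maps $x$ to
$xu$, and $u=ew$. Since $GtG$ generates $\langle G,t\rangle\setminus G$, this
semigroup is idempotent-generated.

Conversely, assume the $I$-id property. A map with kernel $P$ and image $I$ is a
product of idempotents, the first of which has kernel $P$. So some
$x\in\vec O$ is a transversal for $P$. For any $y\in\vec O$, the map with kernel
$P$ taking $x$ to $y$ has the form $tg$ with $\Omega t=I$ and $g\in G$. It is
therefore a product of idempotents, and $x\sim y$.
\end{proof}

Order the parts of $P$ as $P_1,\ldots,P_k$, and call the members of
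$\vec O\cap(P_1\times\cdots\times P_k)$ the \emph{ordered transversals}. Suppose
that $x$ is one, with underlying set $X$. The $\sim$-class of $x$ is the smallest
block for $G\times S_k$ containing all ordered transversals. Let $M$ be the
stabiliser of this class, and let $L\le G$ and $\Lambda\le S_k$ be the
projections of $M$. Every transversal for $P$ in $O$ lies in the orbit $XL$.

Call two members of $O$ \emph{linked} if they have equivalent orderings. Thus
$L=G$ exactly when all members of $O$ are linked. Goursat's lemma gives the
following.

\begin{lemma}\label{l:goursat}
If $G$ has no subgroup of index $2$, and $L=G$ and $\Lambda=S_k$, then $\sim$ has
just one class.
\end{lemma}

\begin{lemma}\label{l:up}
If $H\le G$ and $H$ has the $I$-id property, then so does $G$.
\end{lemma}

\begin{proof}
For $g\in G$, apply Theorem~\ref{t:crit} to $(H^g,Ig)$. The orderings of members
of $IHg$ are all equivalent, and they include an ordered transversal.
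\end{proof}

\begin{lemma}\label{l:nec}
Let $k\ge3$, and suppose that $G$ has the $I$-id property.
\begin{enumerate}\itemsep0pt
\item $G$ is primitive.
\item For every $(k-1)$-set $Y$, the inclusion graph between $YG$ and $O$ is
connected, and both of its valencies are at least $2$. In particular, $G$ has at
most $k/2$ orbits on $(k-1)$-sets.
\item If $G$ has exactly $k/2$ orbits on $(k-1)$-sets, one of them regular, then
$G$ is cyclic or dihedral.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $G$ preserve a partition $\Sigma$ with $r$ parts, $1<r<n$. If $k\ge r$,
let $P$ refine $\Sigma$. Perspectivities keep each entry of a tuple in its part
of $\Sigma$, so the orderings of a transversal are not all equivalent. If $k<r$,
a partition coarser than $\Sigma$ shows that the points of $I$ lie in different
parts of $\Sigma$. A partition having two points of one part of $\Sigma$ as
singletons shows the opposite.

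(b) Take the partition whose parts are $\Omega\setminus Y$ and the points of $Y$.
Theorem~\ref{t:crit} gives connectedness. Each side of the graph has more than
one vertex, so neither valency is $1$.

(c) Let $YG$ be regular. Then $I$ contains exactly two members of $YG$, and $Y$
lies in $2|O|/|G|\le2$ members of $O$. The graph in (b) is therefore a cycle, and
$G$ acts faithfully on it.
\end{proof}

Finally, if $\omega$ is an alternating function on $k$-tuples, then
\begin{equation}\label{e:alt}
\sum_{x\in P_1\times\cdots\times P_k}\omega(x)=
\sum_{y\in P_1\times\cdots\times P_{k-1}}\ \sum_{z\in\Omega}\omega(y,z),
\end{equation}
because the terms with $z\notin P_k$ cancel in pairs.

\section{The case $4\le k\le n/2$: the candidates}\label{s:cand}

From now on $n\ge15$, except in Section~\ref{s:line}. A $2$-homogeneous group not
containing $A_n$ is one of the following:
\begin{itemize}\itemsep0pt
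\item an affine group, or a group of collineations of a projective space of
dimension at least $2$;
\item a unitary or Ree group of degree $q^3+1$, preserving a Steiner system
$S(2,q+1,q^3+1)$;
\item a group with socle $\psl(2,q)$ or $\Sz(q)$, of degree $q+1$ or $q^2+1$;
\item $\Sp(2m,2)$ with $m\ge3$, $\HS$, $\Co_3$, $M_{22}$, $M_{22}:2$, $M_{23}$ or
$M_{24}$.
\end{itemize}

The groups in Theorem~\ref{t:four}(c) preserve regular two-graphs \cite{taylor}.
Thus each triple has a \emph{sign}, $0$ or $1$, and each $4$-set contains an even
number of triples of each sign. Call a set \emph{pure} if all its triples have
the same sign. Call a $5$-set a \emph{pentagon} if none of its $4$-subsets is
pure. The two-graph on a pentagon is unique, and its automorphism group is
dihedral of order $10$.

\begin{lemma}\label{l:steiner}
Let $G$ preserve a Steiner system $S(t,l,n)$ with $2\le t<l<n$. The $I$-id
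property fails in each of the following cases:
\begin{enumerate}\itemsep0pt
\item $k=t+1$ and $I$ lies in a block;
\item $t+2\le k\le l+1$;
\item $t=2$ and $4\le k\le6$;
\item the blocks are the planes of an affine space over $\F_2$, and $k=5$ or $6$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma~\ref{l:nec}(b). In (a), each component of the inclusion graph lies
in one block. In (b), two $(k-1)$-subsets of $I$ lie in blocks, so $I$ lies in a
block. But some $(k-1)$-set does not.

For (c) we may assume by (b) that $l\le4$. There is then a $(k-1)$-set with no
three points collinear. It can be chosen greedily, except in the affine plane of
order $4$, where we take it inside a hyperoval. So there are two points of $I$
such that deleting either leaves no collinear triple, and hence $I$ contains at
most one collinear triple. Now let $Y$ contain a collinear triple. This triple is
common to all sets in the component of $Y$, a contradiction.

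In (d) the same argument shows that all planes in $I$ pass through two fixed
points. The symmetric difference of two such planes would be a plane missing both
points. So $I$ contains at most one plane, and we finish as before.
\end{proof}

\begin{prop}\label{p:cand}
Let $4\le k\le n/2$, and let $G$ have the $I$-id property. Then $(G,I)$ is listed
in Theorem~\ref{t:main} or~\ref{t:four}, or $k=5$ and $G=\pgaml(2,32)$, or $k=4$
and $G$ is one of the groups excluded in Theorem~\ref{t:four}.
\end{prop}

\begin{proof}
By \cite{et}, a transitive group with the $k$-existential transversal property
is $2$-homogeneous if $5\le k\le n/2$. If $7\le k\le n/2$, it contains $A_n$ or
is $M_{24}$ with $k=7$. The last case is ruled out by Lemma~\ref{l:steiner}(b).

For $k=4$, suppose that $G$ is not $2$-homogeneous. An orbital graph and its
complement are both connected. So there are triples with one edge, triples with
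two edges, and (by Ramsey's theorem) triples with no or three edges. This
contradicts Lemma~\ref{l:nec}(b).

So we may assume that $k\le6$, that $G$ is $2$-homogeneous, and that $G$
preserves no system $S(2,l,n)$ with $2<l<n$.

\smallskip
\emph{The case $k=4$.} The affine groups left either have prime degree, or
contain $\agl(1,2^m)$ as a normal subgroup with $m$ prime, or are $2^6:G_2(2)$ or
its derived group, or are listed in Theorem~\ref{t:four}. Groups of the first
three kinds have more than two orbits on triples, except for $\agaml(1,32)$. So
does $\HS$.

The group $\Sz(q)$ has $(q-2)/6$ regular orbits on triples, and one other orbit.
This leaves only $\Sz(8)$, $\Sz(8):3$ and $\Sz(32):5$, and
Lemma~\ref{l:nec}(c) removes the first and last. The conditions on $I$ follow
from Lemmas~\ref{l:nec}(b) and~\ref{l:steiner}(a).

\smallskip
\emph{The cases $k=5,6$.} Lemma~\ref{l:steiner} deals with the affine groups in
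characteristic $2$ and with the Mathieu groups. The bound
$|G|\ge\binom{n}{k-1}/\lfloor k/2\rfloor$ excludes the affine groups of prime
degree, the Suzuki groups, and $\HS$ with $k=6$. Also $\HS$ has three orbits on
triples, and so at least three on $4$-sets.

The groups $\Sp(2m,2)$ and $\Co_3$ have pure $4$-sets of both signs as well as
impure ones. They also have at least four orbits on $5$-sets. Indeed there are
pure $5$-sets of some sign, impure $5$-sets containing a pure $4$-set of that
sign, $5$-sets containing a pure $4$-set of the other sign, and pentagons.

It remains to consider $G=\pgaml(2,q)$ with $q=p^f$; subgroups are covered by
Lemma~\ref{l:up}. For $k=5$, counting cross-ratios gives $q-2\le12f$, so
$q\in\{16,25,27,32,64\}$. Unless $q=32$, Lemma~\ref{l:steiner}(b) applies to the
system of sublines over a subfield with more than two elements. The subgroup
$\psl(2,32)$ has five orbits on $4$-sets.

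For $k=6$, the bound on $|G|$ gives $(q-2)(q-3)\le360f$, so
$q\in\{16,17,19,25,27,32\}$. Sublines exclude $16$ and $25$. For
$q=17,19,27,32$ there is a $5$-set fixed by an element of order $4,5,3,5$
respectively, and more than $|G|$ of the $5$-sets lie outside its orbit. Hence
there are more than three orbits, or exactly three with one regular. Both
contradict Lemma~\ref{l:nec}.
\end{proof}

\section{Some positive results}\label{s:pos}

Theorem~\ref{t:main}(b) and Theorem~\ref{t:four}(a) list groups with the $k$-id
property \cite{road}. The next two propositions, with Lemma~\ref{l:up}, prove
sufficiency in all the other cases except Theorem~\ref{t:main}(d).

We repeatedly use the following observation. If $X$ is a transversal for $P$ and
$z\notin X$, then exactly one other $k$-subset of $X\cup\{z\}$ is a transversal.

\begin{prop}
Let $(G,k)$ be $(\agl(m,2),4)$ with $m\ge4$, or $(2^4:A_7,4)$, $(M_{22},4)$,
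$(M_{23},5)$ or $(M_{24},6)$. If $I$ is not contained in a block of the invariant
system $S(k-1,l,n)$, then $G$ has the $I$-id property.
\end{prop}

\begin{proof}
Each of these groups is perfect and is transitive on the $k$-tuples not
contained in a block. Choose a point from each part of $P$ except a largest one,
of size $e$. The resulting set extends to at least $e-(l-k+1)>0$ transversals in
$O$. Since $G_I$ induces $S_k$ on $I$, we have $\Lambda=S_k$, and we must show
that $L=G$.

For a $(k-1)$-set $Y$, let $E(Y)$ be the set of points outside the block on $Y$.
Write $z\approx z'$ if $Y\cup\{z\}$ and $Y\cup\{z'\}$ are linked. This is a
$G_Y$-invariant equivalence on $E(Y)$. The members of $O$ are the bases of a
matroid, so they are connected by single exchanges. Hence it suffices to show
that $\approx$ has one class.

Let $G$ be affine, and let $X\in O$ be a transversal. A point $z$ outside the
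$3$-space spanned by $X$ gives $x\approx z$ for some $x\in X$, with
$Y=X\setminus\{x\}$. For $\agl(m,2)$, the pointwise stabiliser of $X$ is
transitive on these points $z$, which make up more than half of $E(Y)$, and we
are done.

For $2^4:A_7$, the group $G_Y=(A_4\times3):2$ acts on $E(Y)$ as on a $4\times3$
grid, and its only non-trivial blocks are the rows and columns. These complete
$Y$ to a $3$-space or to a member of the orbit of $112$ hexads. Each member of
$O$ lies in exactly one of these hexads. Choose $z$ outside both the $3$-space
and the hexad on $X$.

For $M_{24}$, the group $G_Y$ is $2$-transitive on $E(Y)$, so we need only two
transversals in $O$ with five common points. These exist if $e\ge5$. Otherwise
all parts have size $4$. If some octad meets every part, it meets one of them in
a single point, and we choose $Y$ in this octad from the other five parts. If no
octad does, all transversals belong to $O$.

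For $M_{23}$ and $M_{22}$ we have $e-3\ge2$, so $\approx$ is not equality. The
non-trivial blocks of $G_Y$ on $E(Y)$ have size $4$, and are cut out by octads of
$S(5,8,24)$ containing $Y$. If such blocks are the $\approx$-classes, then $L$
contains the stabiliser of an octad, which is a maximal subgroup $A_8$ or $A_7$.
If $L\ne G$, all transversals in $O$ lie in this octad, which therefore contains
the $k-1$ smaller parts. But then $e\ge14$, and some $\approx$-class has more
than $4$ points.
\end{proof}

\begin{prop}
Let $G$ be $2^4:A_6$, $\Co_3$, or one of $\Sp(2m,2)$ and $2^{2m}:\Sp(2m,2)$ with
$m\ge3$. If $I$ is an impure $4$-set, then $G$ has the $I$-id property.
\end{prop}

\begin{proof}
We need three facts.
\begin{itemize}\itemsep0pt
\item[(i)] $G$ is transitive on impure $4$-sets. The stabiliser of an impure
$4$-set or of a pentagon induces all its sign-preserving permutations.
\item[(ii)] If $Y$ is a triple of sign $1$, then the impure $4$-sets containing
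$Y$ form a connected graph with at least one edge, two being adjacent when their
union is a pentagon.
\item[(iii)] The triples of sign $1$ form a connected graph, two being adjacent
when their union is an impure $4$-set.
\end{itemize}

Except for $\Co_3$, we may take $\Omega$ to be a symplectic space over $\F_2$
with form $\beta$, or the set of zeros of a quadratic form polarising to $\beta$.
The sign of $\{x,y,z\}$ is $\beta(x,y)+\beta(y,z)+\beta(z,x)$. Affine planes are
pure, so (i) follows from Witt's theorem. It passes from $2^4:S_6$ to $2^4:A_6$
because an impure $4$-set is fixed pointwise by a transvection, while dihedral
subgroups of order $10$ in $S_6$ lie in $A_6$.

For (ii), let $Y=\{0,u,v\}$ with $\beta(u,v)=1$. The points extending $Y$ to an
impure set are the points $y+w$ with $y\in Y$ and
$0\ne w\in\Omega\cap\langle u,v\rangle^\perp$. Two of them give a pentagon if
$y\ne y'$ and $\beta(w,w')=1$. The non-orthogonality graph on these vectors $w$
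is connected, and hence so is its direct product with a triangle.

For $\Co_3$, let sign $1$ belong to the triples with pointwise stabiliser
$\psl(3,4)$. The points extending such a triple to an impure set correspond to
the three orbits of $56$ hyperovals in the plane of order $4$. The stabiliser of
a hyperoval has orbits of lengths $20$ and $36$ on each of the other two classes,
and the orbits of length $36$ give the pentagons. This yields (i) and (ii).

For (iii), it suffices to connect the triples $\{a,b,c\}$ of sign $1$ on a fixed
pair $\{a,b\}$, since $G_a$ is primitive on the remaining points. For $\Co_3$ and
$\Sp(2m,2)$, the two-point stabiliser is primitive on these points $c$. In the
affine case take $a=0$. Unless $c+c'=b$, there is $z$ with $\beta(z,b)=1$ and
$\beta(z,c)=\beta(z,c')=0$, and this connects $c$ to $c'$.

Now let $P=(A,B,C,D)$. The partition $(A,B,C\cup D)$ has transversals of both
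signs, by the $3$-universal transversal property of $\Co_3$ and the symplectic
groups \cite{ut}. If every transversal for $P$ were pure, then changing one point
at a time would show that they all have the same sign. So some transversal $X$
lies in $O$.

Every pentagon containing $X$ contains a second transversal. Its stabiliser
permutes its five $4$-subsets primitively, so all five are linked. By (i) this
holds for every pentagon, and (ii) and (iii) give $L=G$.

Finally, $G_X$ induces a group generated by two disjoint transpositions. Within
a pentagon, the perspectivity from $X$ to a second transversal does not respect
the corresponding pairings. So $\Lambda$ is not contained in the dihedral group
preserving the pairing, and $\Lambda=S_4$. Lemma~\ref{l:goursat} applies.
\end{proof}

This completes the proof of Theorem~\ref{t:four}.

\section{The case $n=33$}\label{s:33}

Let $G=\pgaml(2,32)$ and $H=\psl(2,32)$, and let $\alpha\in\F_{32}$ satisfy
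$\alpha^5=\alpha^2+1$. The group $G$ is $4$-homogeneous, and the stabiliser of a
$4$-set is a four-group acting regularly on it. So there is a $G$-invariant
alternating function $\eps$ on $4$-tuples, with values $\pm1$ on tuples of
distinct points. We may take $\eps(\infty,0,1,\alpha^i)=1$ exactly when $i$ is
$1$, $3$ or $11$ times a power of $2$, modulo $31$. Put
\[
v(x_1,\ldots,x_5)=\sum_{i=1}^5(-1)^{i-1}\eps(x_1,\ldots,\widehat{x_i},\ldots,x_5).
\]

A $5$-set fixed by an involution is equivalent to the union of $\{\infty\}$ and
an affine $\F_2$-plane. A $5$-set fixed by an element of order $5$ is equivalent
to an orbit of the field automorphism. No other element of prime order fixes a
$5$-set. Counting, we find three orbits $O_4$, $O_5$ and $O_1$, with stabilisers
of orders $4$, $5$ and $1$.

The set $\{\infty,0,1,\alpha,z\}$ lies in $O_1$ except for the following values
of $z$.
\begin{equation}\label{e:nbrs}
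\begin{array}{c|c|c}
z&\mbox{orbit}&v(\infty,0,1,\alpha,z)\\\hline
\alpha^2,\ \alpha^{16}&O_4&3,\ -3\\
1/\alpha,\ 1+\alpha,\ \alpha/(1+\alpha)&O_4&3\\
1+\alpha^2,\ 1+\alpha^{16},\ 1/\alpha^4,\ 1/\alpha^8&O_5&5
\end{array}
\end{equation}
On $O_1$ we have $v=\pm1$; for instance $v(\infty,0,1,\alpha,\alpha^3)=-1$.

\begin{theorem}\label{t:33}
For a $5$-set $I$, the group $G$ has the $I$-id property if and only if
$I\in O_1$.
\end{theorem}

For necessity, take the partition $(\{\infty\},\{0\},\{1\},D,E)$, where $D$ and
$E$ are the sets on which $\eps(\infty,0,1,\cdot)$ is $1$ and $-1$. A cyclic group
of order $15$ is transitive on $D$ and permutes $\{\infty,0,1\}$ evenly. So
(\ref{e:nbrs}) shows that $v>0$ on all ordered transversals in $O_4$ or $O_5$.
For these two orbits, perspectivities therefore preserve the sign of $v$.

Now let $O=O_1$. Let $P$ have parts $A,B,C,D,E$ of sizes
$a\le b\le c\le d\le e$. We prove that $L=G$ and $\Lambda=S_5$ in four lemmas.

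\begin{lemma}\label{l:f}
Put $\rho=\sqrt{(30-d)(30-e)/de}$. Each $T\in A\times B\times C$ lies in at least
$f=de(19.8-3.81\rho)/30$ transversals in $O$. Moreover $f\ge0.242de$ and $f>11$.
\end{lemma}

\begin{proof}
Join two of the $30$ points outside $T$ if they complete $T$ to a member of
$O_4\cup O_5$. This is a Cayley graph for $S_3\times C_5$, with connection set
given by (\ref{e:nbrs}). Put $u=2\cos(2\pi j/5)$ and $u'=2\cos(4\pi j/5)$. In the
trivial, sign and $2$-dimensional representations of $S_3$, the eigenvalues are
\[
(u+3)+(u+u'),\qquad(u-3)-(u+u'),\qquad u\pm2 .
\]
In each case the second summand comes from $O_5$. Apart from the simple
eigenvalues $9$ and $-5$, they all lie in $[-3.62,4]=[0.19-3.81,0.19+3.81]$.

The eigenvector for $-5$ has entries $\pm1$. Raising this eigenvalue to $-3.62$
therefore changes the number of edges between $D$ and $E$ by at most
$1.38de/30$. Since $D\cap E=\emptyset$, we may also subtract $0.19$ times the
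identity from the adjacency matrix, as in \cite{haemers}. The Cauchy--Schwarz
inequality now bounds the number of these edges by
$(1.38+8.81+3.81\rho)de/30$. This gives the first assertion.

If $d=1$, then $e=29$ and $\rho=1$. Otherwise $4d+e\ge33$ gives $d+e\ge14$ and
$de\ge49$. Hence $\rho^2=1+30(30-d-e)/de\le(23/7)^2$, and the two estimates
follow.
\end{proof}

In particular there is a transversal in $O$. Replacing $P$ by an image, and
ordering its parts suitably for the next two lemmas, we may assume that
$x=(\infty,0,1,\alpha,\alpha^3)$ is an ordered transversal.

\begin{lemma}\label{l:moves}
We have $\Lambda\ge A_5$ and $L\not\le H$.
\end{lemma}

\begin{proof}
Let $W_0=X\cup\{\alpha^8\}$ and $W_1=X\cup\{\alpha^7\}$. There are involutions of
$H$ inducing
\[
(\infty\ \alpha^8)(0\ 1)(\alpha\ \alpha^3),\quad
g_0=(\infty\ \alpha)(0\ \alpha^8)(1\ \alpha^3),\quad
(\infty\ 1)(0\ \alpha)(\alpha^3\ \alpha^8)
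\]
on $W_0$, and they generate a group acting regularly on $W_0$. There is also an
involution of $H$ inducing $g_1=(\infty\ \alpha^7)(0\ \alpha)(1\ \alpha^3)$ on
$W_1$. The tuples
\[
x,\qquad x'=(\alpha^3,\infty,\alpha,1,\alpha^7),\qquad
x''=(\infty,0,\alpha,\alpha^3,\alpha^7)
\]
are $H$-equivalent to the images of $x$ under $z\mapsto z$, $z^8$ and $z^2$
respectively. Together with their images under $g_1$, they account for the six
$5$-subsets of $W_1$. So all $5$-subsets of $W_0$ and $W_1$ lie in $O$.

Every ordered transversal is $x(g,\sigma)$ for a unique $(g,\sigma)\in M$. Map it
to $x$ in $W_0$, or to $x$, $x'$ or $x''$ in $W_1$. In each of these four cases
the sixth point gives a second ordered transversal, $x(h,\pi)(g,\sigma)$, where
$(h,\pi)\in M$ is one of five possibilities. Comparing the tuples above, we find
the following possibilities for $\pi$, up to inversion.
\[
\begin{array}{c|lllll}
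R_0&(23)(45)&(14)(35)&(13)(24)&(125)(34)&(125)(34)\\
R_1&(24)(35)&(125)(34)&(15423)&(345)&(15)(234)\\
R_2&(14)(25)&(125)(34)&(15423)&(124)&(1325)\\
R_3&(15)(23)&(345)&(15)(234)&(124)&(1325)
\end{array}
\]
In rows $R_1$, $R_2$ and $R_3$, only the first entry has $h\in H$.

Suppose that in each of two rows just one possibility lies in $M$, say $(h,\pi)$
and $(h',\pi')$. Then the two moves can be alternated indefinitely. A set has
only one ordering as an ordered transversal, so
\begin{equation}\label{e:order}
\mbox{the order of $\pi\pi'$ divides the order of $hh'$.}
\end{equation}
If $L\le H$, apply this to $R_1$ and $R_2$. Here $\pi\pi'$ has order $5$, whereas
$5$ does not divide $|H|$. So $L\not\le H$.

The group $\Lambda$ meets every row. Entries of $R_1$ fix no position other than
$1,2$, and entries of $R_2$ fix none other than $3,4,5$. So $\Lambda$ fixes no
position.

The only pair preserved by an entry of each of $R_1$, $R_2$ and $R_3$ is
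$\{3,5\}$. If $\Lambda$ preserves it, the moves in $R_0$ and $R_1$ must be
$(g_0,(14)(35))$ and $(g_1,(24)(35))$. Now $g_0g_1$ fixes two points and so has
order $31$, while $\pi\pi'$ has order $3$. This contradicts (\ref{e:order}).

Suppose that $\Lambda$ lies in a Frobenius group of order $20$. That group
contains $(24)(35)$ or $(15423)$, and so in either case contains $(24)(35)$. It
also contains one of the three involutions in $R_0$. But their products with
$(24)(35)$ have order $2$ or $3$, not $5$. Hence $\Lambda$ is transitive and
insoluble, and $\Lambda\ge A_5$.
\end{proof}

\begin{lemma}
We have $L=G$.
\end{lemma}

\begin{proof}
Otherwise $L$ lies in a point stabiliser, or in the normaliser $N$ of a dihedral
subgroup of $H$ of order $62$ or $66$.

Suppose that $L$ fixes a point $w$. Then $\{w\}$ is not a part of $P$, since
$\Lambda$ fixes no position. So we can choose $T$ in Lemma~\ref{l:f} avoiding
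$w$. The group $G_w$ is regular on the triples avoiding $w$. Hence at most $10$
members of $XL$ contain $T$, contrary to that lemma.

Suppose that $L\le N$. A set $Y\in A\times B\times C\times D$ has $20$ extensions
in $O$, forming five regular orbits of the four-group $G_Y$. If $e\ge20$, at
least $11$ of these use a point of $E$, so three such lie in one orbit. Then $L$
contains a four-group, which $N$ does not.

So $e\le19$. Then $cde\ge209$, as one checks for $c=1,2,3,4$ and $c\ge5$ in turn.
By Lemma~\ref{l:f}, each point of $A$ lies in more than $50$ members of $XN$.
Point stabilisers in $N$ have order $10$, except at the two points of the
invariant pair when $|N|=310$. So $A$ lies in this pair. Hence $\Lambda$
preserves the one or two positions occupied by points of the pair, contrary to
Lemma~\ref{l:moves}.
\end{proof}

\begin{lemma}
We have $\Lambda=S_5$.
\end{lemma}

\begin{proof}
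Suppose that $\Lambda=A_5$. Then $v$ is constant on the ordered transversals in
$O$. Define $s$ by
\[
abcs=\sum_{A\times B\times C\times D}\eps=-\sum_{A\times B\times C\times E}\eps .
\]
The second equality follows as in (\ref{e:alt}), since $\sum_z\eps(T,z)=0$ for
every triple $T$. Changing the sign of $\eps$ if necessary, we have
$0\le s\le d$.

For $i=1$ and $i=5$, the sum of the signs of $v(y,z)$ over the extensions of a
$4$-tuple $y$ in $O_i$ is $4\eps(y)$. This follows by double counting from the
values $v=\pm1$ and $v=\pm5$. By (\ref{e:alt}), the signed number of transversals
in each of these orbits is $4abcs$. In $O_1$ there is no cancellation, so
\begin{equation}\label{e:s}
4s\ge\lceil f\rceil .
\end{equation}
We obtain two upper bounds for $s$.

For $T\in A\times B\times C$, let $p$ be the number of $y\in D$ with
$\eps(T,y)=1$, and let $r$ be the number of $z\in E$ with $\eps(T,z)=-1$. Their
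mean values are $(d+s)/2$ and $(e+s)/2$. The graph defined by $O_5$ outside $T$
is bipartite of valency $4$, with second eigenvalue $2$, and the positive
transversals are its edges between these $p$ and $r$ points. Their number is at
most
\[
\frac{4pr+2\sqrt{p(15-p)r(15-r)}}{15}\le p+r+\frac{2pr}{15}
\le p+r+\frac{pe+rd}{15}.
\]
The mean of this number is at least $4s$, and so
\begin{equation}\label{e:s1}
s\le\frac{15(d+e)+2de}{90-d-e}.
\end{equation}

Next, regard $\eps$ as a symmetric operator on $\bigwedge^2\mathbb{R}^{33}$. Its
square has trace $528\cdot465$. As an $H$-module, this space is the sum of the
Steinberg module, which $\eps$ annihilates, and the sixteen irreducible modules
of dimension $31$. The field automorphism permutes these in orbits of sizes
$1,5,5,5$. So the greatest and least eigenvalues together have multiplicity at
least $186$, and one of them has square at most $528\cdot465/186=1320$.

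For orthonormal vectors $w_1,\ldots,w_4$, the elements
$w_1\wedge w_2\pm w_3\wedge w_4$ have Rayleigh quotients
$\pm\eps(w_1,w_2,w_3,w_4)$. Hence $\eps(w_1,w_2,w_3,w_4)^2\le1320$. The
characteristic functions of $A,B,C,D$, with their means subtracted, have Gram
determinant $abcde/33$. Therefore
\begin{equation}\label{e:s2}
(abcs)^2\le40\,abcde .
\end{equation}

If $e\ge12$, then $\rho<2.45$ for $e=12$ and $\rho<2.56$ otherwise. So
$f>4d\ge4s$, contrary to (\ref{e:s}). If $e\le11$, then $d\ge6$. When
$d+e\ge17$ or $d=e=8$, substitution shows that (\ref{e:s1}) contradicts
(\ref{e:s}). The closest cases are $(6,11)$, where $4s<21.3<f$, and $(8,8)$,
where $4s<20=\lceil f\rceil$. In the five remaining cases (\ref{e:s2})
contradicts (\ref{e:s}):
\[
\begin{array}{l|ccccc}
(d,e)&(7,7)&(7,8)&(7,9)&(6,9)&(6,10)\\\hline
abcde\ge&12005&10976&9261&11664&10800\\
4s/de<&0.232&0.243&0.264&0.236&0.245\\
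f/de>&0.24&0.27&0.30&0.27&0.30
\end{array}
\]
So $\Lambda\ne A_5$.
\end{proof}

Theorem~\ref{t:33} now follows from Lemma~\ref{l:goursat}. This proves
Theorem~\ref{t:main} for $k\le n/2$.

\section{The case $k=4$: projective lines}\label{s:line}

We prove Theorem~\ref{t:line}. Cross-ratios are normalised so that
$(\infty,0,1,\tau)$ has cross-ratio $\tau$.

Let $q\equiv3\pmod4$, and take $P=(\{\infty\},\{0\},R,N)$, where $R$ and $N$ are
the non-zero squares and the non-squares. The three pairings of $I$ have
cross-ratios $\lambda$, $1/(1-\lambda)$ and $(\lambda-1)/\lambda$, up to
inversion. Their product is $-1$, so one or three of them are non-squares.

If just one is, then in every transversal it belongs to the pairing of $\infty$
with $0$. Perspectivities preserve this distinguished pairing. If all three are,
let $\omega(x)=\pm1$ record the $\psl(2,q)$-orbit of $(x_1,x_2,x_3)$. This
function is alternating on $\vec O$, is preserved or negated by each element of
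$G$, and is constant on the ordered transversals. Perspectivities therefore
preserve $\omega$. This proves (a).

\medskip

Now let $q=2^m$. If $K=\langle\lambda,1+\lambda\rangle$ is a proper subgroup of
$\F_q^*$, then $(\{\infty\},\{0\},K,\F_q^*\setminus K)$ has no transversal in
$O$. So assume that $K=\F_q^*$ and, by Lemma~\ref{l:up}, that $G=\psl(2,q)$.

The four-group acting regularly on a $4$-set fixes a unique point, which we call
the \emph{nucleus} of the set. The sets with nucleus $\infty$ are the affine
$\F_2$-planes. Calculating with such a plane shows that
\begin{equation}\label{e:root}
\begin{array}{c}
\mbox{replacing any entry of a $4$-tuple by the nucleus}\\
\mbox{replaces the cross-ratio by its square root.}
\end{array}
\end{equation}

\begin{lemma}\label{l:three}
If $m$ is large enough then, for every ordered $4$-partition, at least three of
the six cross-ratios of $I$ occur among the ordered transversals.
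\end{lemma}

\begin{proof}
Let the parts $A,B,C,D$ have sizes $a\le b\le c\le d$, and put $s=a+b-2$. Let $Z$
be the set of $\tau\ne0,1$ which are not cross-ratios of tuples in
$A\times B\times C\times D$. By (\ref{e:root}), $Z$ is closed under squaring.

Suppose that $Z$ contains four cross-ratios of $I$. Two of them, $\theta$ and
$\phi$, generate $\F_q^*$. Let $r_1$ be the order of $\theta$, and put
$r_2=(q-1)/r_1$ and
\[
Z_0=\{\theta^{2^i}:2^i\le r_1/100\}\cup\{\phi^{2^i}:2^i\le r_2/100\}.
\]
Then $|Z_0|=m-O(1)$. No non-trivial product of members of $Z_0$ with exponents
$0,\pm1$ is equal to $1$. We bound $c$ from above and from below.

\smallskip
\emph{Upper bound.} Put a point of $A$ at $\infty$. For $y\in B$ and $\tau\in Z$,
the map $z\mapsto y+\tau(z+y)$ takes no point of $C$ into $D$. For a
multiplicative character $\chi\ne1$, let $\nu(\chi)$ be the mean of $\chi$ on
$Z_0$, and put
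\[
w(\chi)=\frac1{bc(q-1-c)}\sum_{y\in B}\Bigl|\sum_{z\in C}\chi(z+y)\Bigr|^2 .
\]
Parseval's identity gives $\sum_{\chi\ne1}w(\chi)=1$. The sum over all $y\in\F_q$
of the squared term is $c(q-c)$, so $w(\chi)\le2/b$.

For fixed $y$, the number of pairs $(z,\tau)\in C\times Z_0$ with
$y+\tau(z+y)\in D$ is zero. Expand this number in characters, separate the
trivial character, apply the Cauchy--Schwarz inequality, and average over
$y\in B$. We obtain
\[
\sum_{\chi\ne1}w(\chi)|\nu(\chi)|^2\ge\frac{cd}{(q-1-c)(q-1-d)}
=\frac1{(1+s/c)(1+s/d)} .
\]
The right side is at least $1/9$, and $\sum|\nu(\chi)|^2\le q/|Z_0|$, so
$b=O(q/m)$. The right side is then at least $1/3-o(1)$. Hence at least $b/2000$
characters satisfy $|\nu(\chi)|^2\ge0.33$.

The usual Riesz product estimate \cite{rudin} gives
\[
\sum_\chi\exp\bigl(\xi|Z_0|\,\mathrm{Re}(\zeta\nu(\chi))\bigr)
\le(q-1)\exp(\xi^2|Z_0|/2)\qquad(|\zeta|=1,\ \xi>0).
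\]
Take $\xi=\sqrt{0.32}$ and a bounded number of values of $\zeta$. It follows
that $b=O(qe^{-0.16m})=O(q^{0.77})$.

Now put a point of $B$ at $0$. We have $|\tau C\setminus C|\le s$ for
$\tau\in Z$, and every element of $\F_q^*$ is a product of at most $2m$ members
of $Z$. The mean of $|\tau C\setminus C|$ over $\tau\in\F_q^*$ is at least $c/2$.
So $c\le4ms=O(mq^{0.77})$.

\smallskip
\emph{Lower bound.} Map $\mathbb{Z}^2$ to $\F_q^*$ by
$(i,j)\mapsto z_0\theta^i\phi^j$. This map is bijective on the box
$[0,r_1)\times[0,r_2)$. Let $U$ be the preimage of $C$ in the box. Let $\Sigma$
consist of $0$ and the vectors $(2^i,0)$ and $(0,2^i)$ corresponding to $Z_0$.

The set $U+\Sigma$ lies in a box whose sides are at most $1.01$ times as long.
It maps into $\F_q^*\setminus D$, which has fewer than $3c$ elements. Averaging
over $z_0$, we may assume that $|U+\Sigma|\le3.07|U|$. By Petridis's form of
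Pl\"unnecke's inequality \cite{petridis}, there is a non-empty $U'\subseteq U$
such that $|U'+h\Sigma|\le3.07^h|U'|$ for all $h\ge0$, where $h\Sigma$ is the
$h$-fold sumset.

Give $u\in\mathbb{Z}^2$ probability $p(u)$ proportional to $3.2^{-h}$, where $h$
is least such that $u\in U'+h\Sigma$, and probability $0$ if there is no such
$h$. The total weight is $O(c)$ and the mean of $h$ is $O(1)$. So the entropy of
$p$ is at most $\log_2c+O(1)$ bits.

On the other hand, $p(u+\sigma)\ge p(u)/3.2$ for $\sigma\in\Sigma$. Reveal the
binary digits of $u$ corresponding to $Z_0$, lowest first in each coordinate. At
each step, translation by a member of $\Sigma$ preserves the digits already
revealed and changes the next one. So both values of that digit have conditional
probability at least $1/4.2$, and it contributes more than $0.79$ bits. Hence
$\log_2c\ge0.79m-O(1)$.

The two bounds are incompatible for large $m$.
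\end{proof}

So every partition has a transversal in $O$. The group $\Lambda$ contains the
normal four-group of $S_4$, and by Lemma~\ref{l:three} it has order at least
$12$. The $G$-invariant orientation $\omega$ on $\vec O$ satisfies
$\sum_z\omega(y,z)=0$ for every triple $y$, since $G$ is $3$-transitive. By
(\ref{e:alt}), ordered transversals of both orientations occur. Thus
$\Lambda=S_4$.

Suppose that $L\ne G$. The four-group $G_X$ lies in no proper subfield subgroup,
because $\lambda$ generates $\F_q$ as a field. By Dickson's list of subgroups,
$L$ fixes the nucleus of $X$, which we take to be $\infty$. So all transversals
in $O$ have nucleus $\infty$.

Let $\kappa$ be the $\F_2$-valued characteristic function of the set of all
transversals for $P$. It sums to zero over the $4$-subsets of any $5$-set. The
same is true of every function in the module generated by $\kappa$ under the
translation group $V$. By (\ref{e:root}), if such a function vanishes on the sets
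with cross-ratio $\tau$, then it vanishes on those with cross-ratio $\tau^2$, and
hence, by iteration, on those with cross-ratio $\sqrt\tau$.

Since $V$ is a $2$-group, the module contains a function $\kappa'$ whose
restriction to $O$ is non-zero and $V$-invariant. Apply the previous sentence to
the differences between $\kappa'$ and its translates. We see that $\kappa'$ is
also $V$-invariant on the sets with cross-ratio $\sqrt\lambda$.

Choose $X'\in O$ with $\kappa'(X')=1$. It has nucleus $\infty$. The four other
$4$-subsets of $X'\cup\{\infty\}$ have cross-ratio $\sqrt\lambda$, and they are
translates of each other. So $\kappa'(X')=0$, a contradiction. Hence $L=G$, and
Theorem~\ref{t:line} follows from Lemma~\ref{l:goursat}.

\section{The case $k>n/2$}\label{s:large}

Put $d=n-k<n/2$, $J=\Omega\setminus I$ and $\J=JG$. Suppose that $G$ has the
$I$-id property. Taking complements in Lemma~\ref{l:nec}(b), we find that for
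every $(d+1)$-set $Q$ the inclusion graph between $\J$ and $QG$ is connected, and
$Q$ contains $m_Q\ge2$ members of $\J$. Double counting gives
\begin{equation}\label{e:dens}
|G|\ge|\J|\ge\frac2{d+1}\binom nd,\qquad2|G_Q|\le m_Q|G_J|.
\end{equation}
We call the first of these the \emph{order bound}. Its right side increases with
$d$.

\begin{lemma}\label{l:hull}
If $G$ preserves a matroid on $\Omega$, then no non-spanning $(d+1)$-set has
fewer than two coloops.
\end{lemma}

\begin{proof}
Let $Q$ be such a set. The members of $\J$ in $Q$ all have the same rank, and
there are at least two of them. So they all have the same span as $Q$. By
connectedness, every member of $\J$ lies in this proper flat, which is absurd.
\end{proof}

In the same way, $Q$ cannot lie in a block of an invariant design in which $d$
points lie in at most one block.

\begin{lemma}
If $d\ge2$, then $G$ is $2$-homogeneous.
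\end{lemma}

\begin{proof}
Otherwise $G$ has an orbital graph of valency $v\le(n-1)/2$, and $v\ge2$ by
primitivity. Let $Q$ consist of a vertex and $d$ of its non-neighbours. Some
member of $\J$ in $Q$ contains this vertex, so $J$ has an isolated vertex. If
$v\ge d$, then similarly $J$ has a vertex joined to all the others, a
contradiction.

So $v<d$. Taking $Q$ to contain a vertex and all its neighbours, we see that $J$
has a vertex of valency at least $v-1$. But the larger side of a maximum cut has
at least $d+1$ vertices, and induces a graph with maximum valency at most $v/2$.
Hence $v=2$, $d\ge3$ and $|G|\le2n$, contrary to the order bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:large}]
We show that $G$ is $d$-homogeneous. We may assume that $d\ge3$, and we go
through the list in Section~\ref{s:cand}. By Lemma~\ref{l:up}, it suffices to
exclude an overgroup.

\smallskip
\emph{Affine and projective spaces of dimension at least $2$.} Let $h$ be the
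size of a hyperplane. If $d<h$, take $Q$ between two consecutive flats of a
maximal chain, or inside a line, and apply Lemma~\ref{l:hull}. This settles
affine spaces over $\F_2$.

If $d\ge h$, the order bound excludes all other cases except the plane of order
$4$ (treated with the Mathieu groups), the plane of order $5$ with $d=6$, and
projective spaces over $\F_2$ with $d=h$. In the last two cases, a hyperplane
together with a point shows that $J$ has $h-1$ points in a hyperplane. This is
incompatible with taking $Q$ to be a conic together with a point, or the
complement of a hyperplane, respectively.

Affine groups of prime degree fail the order bound.

\smallskip
\emph{The groups $\Sp(2m,2)$.} View $\Omega$ as a quadric in an affine space over
$\F_2$. A suitable hyperplane section is a union of $2^{2m-3}\pm2^{m-2}$ pairs,
any two of which form a plane. If $d+1$ is at most the size of this section, take
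$Q$ to be a union of pairs with at most one more point of the section, and apply
Lemma~\ref{l:hull}.

Larger $d$ fail the order bound, except for $n=28$ and $d=12,13$. In that case
the complement of the section is a hyperplane section with $16$ points. Each of
its own hyperplanes omits at least $6$ of them, so any $Q$ inside it has no
coloops.

\smallskip
\emph{Unitary and Ree groups.} For $q=3$ these lie in $\Sp(6,2)$. For $q\ge4$,
take $Q$ in a block if $d\le q$, and use the order bound otherwise.

\smallskip
\emph{Suzuki groups.} The order bound forces $d=3$. Let $Q$ consist of $\infty$
and three points of an orbit of a four-group fixing $\infty$. Three of its
triples are fixed by involutions, so $J$ is such a triple. These triples have
density $3/(q+1)<1/2$, contrary to (\ref{e:dens}).

\smallskip
\emph{The groups $\HS$ and $\Co_3$.} For $\HS$ the order bound gives $d\le7$, and
we take $Q$ in a block of the invariant $2$-$(176,8,2)$ design \cite{higman}. For
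$\Co_3$ it gives $d\le22$. There is a pure set of $23$ points, so $J$ is pure.
This is incompatible with taking $Q$ to contain a pure $4$-set of the other sign.

\smallskip
\emph{The Mathieu groups and the plane of order $4$.} Here $G$ is a subgroup of
$M_{24}$ preserving a set $\Omega$ of at least $21$ points. For $5\le d\le7$,
take $Q$ in an octad. For $d\ge8$, a set $Q$ containing an octad shows that $J$
has seven points of an octad. This is incompatible with taking $Q$ in a dodecad.
For $d\le4$ the Mathieu groups are $d$-homogeneous, except that for $n=22$ and
$d=4$ we take $Q$ in a block of $S(3,6,22)$.

\smallskip
\emph{Groups with socle $\psl(2,q)$.} If $d=3$ and $G$ is not $3$-homogeneous,
then $G$ preserves a two-graph with pure $4$-sets of both signs, which is
impossible.

For $d=4$, the group $\pgaml(2,32)$ is $4$-homogeneous and $\psl(2,32)$ violates
(\ref{e:dens}). Otherwise take $G=\pgaml(2,q)$. Since $|G_J|\ge4$,
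(\ref{e:dens}) leaves $q=16,17,25,27,64$. For $q=16,25,64$, take $Q$ in a
subline. For $q=17$, the orbit $\J$ has density exactly $2/5$, so $m_Q=2$ for all
$Q$. But four of the five $4$-subsets of $\{0,\pm1,\pm4\}$ are equivalent.

For $q=27$, the cross-ratios other than $-1$ form four sets of six. By
(\ref{e:dens}), $\J$ corresponds to three of them, and $G_J$ is a four-group. So
the members of $\J$ have a $G$-invariant orientation. Give $x\in\vec O$ the sign
of the ordering of $\Omega$ in which $x$ is followed by its positively oriented
complement.

Let $Q=\F_3\cup\{\infty,z\}$ with $z\notin\F_3$. Since $\pgl(2,3)$ is regular on
these points $z$, the $4$-subsets of $Q$ containing $z$ represent each of the
four sets of cross-ratios once. So $m_Q=3$, and the three members of $\J$ in $Q$
are permuted cyclically by $G_Q$, which has order $3$. Consider the partition
whose only non-singleton part is $Q$. A perspectivity transposes two points $y,w$
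of $Q$, and this contributes a factor $-1$ to the sign. An even permutation of
$Q$ carries the positive orientation of $Q\setminus\{y\}$ to that of
$Q\setminus\{w\}$, so the transposition reverses it, and this contributes another
factor $-1$. The sign is therefore preserved, contrary to Theorem~\ref{t:crit}.

For $d\ge5$, again with $G=\pgaml(2,q)$, the order bound leaves $q=16$ with
$d\le8$, and $q=17,19,25,27,32$ with $d=5$. In the latter cases (\ref{e:dens})
forces $G_J=1$; for $q=32$ this uses the orbits found in Section~\ref{s:33}. Then
$|G_Q|\le3$ for every $Q$, which is false for a regular orbit of $S_3$.

Finally let $q=16$. For $d=5,6,7,8$, (\ref{e:dens}) gives $|G_J|\le7,4,3,3$
respectively. Take $Q$ to be, in turn, a subline over $\F_4$ with one more point
(so that $m_Q\le5$); the fifth roots of unity with $0$ and $\infty$; the elements
of trace zero; and the last set with $\infty$ added. Then $|G_Q|\ge20,40,32,32$
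respectively, and the second inequality in (\ref{e:dens}) fails.

\smallskip
So $G$ is $d$-homogeneous, and hence $k$-homogeneous. Every $k$-set is then an
image of $I$, and $G$ has the $k$-id property.
\end{proof}

If $d\ge5$ and $n\ge15$, the only $d$-homogeneous group not containing $A_n$ is
$M_{24}$ with $d=5$, and it was excluded above. This completes the proof of
Theorem~\ref{t:main}.

\section{Problems}\label{s:prob}

The main gap for $k\ge4$ is the following.

\begin{problem}
Let $q\equiv1\pmod4$ and $I=\{\infty,0,1,\lambda\}$. For which $\lambda$ does
$\pgl(2,q)$ have the $I$-id property? It is necessary that $-1$, $\lambda$ and
$1-\lambda$ generate $\F_q^*$. Is this sufficient for large $q$?
\end{problem}

\begin{problem}
Does Theorem~\ref{t:line}(b) hold for all even $q\ge16$?
\end{problem}

The remaining cases with $k\ge4$ should be within reach of a computer.

\begin{problem}
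Decide the $I$-id property for $\agaml(1,32)$ and $\Sz(8):3$ with $|I|=4$, and
for the groups of degree less than $15$.
\end{problem}

By Lemma~\ref{l:nec}(b), a group with the $I$-id property for a triple $I$ is
$2$-homogeneous.

\begin{problem}
For each $2$-homogeneous group, determine the triples $I$ for which it has the
$I$-id property.
\end{problem}

\begin{thebibliography}{99}\itemsep0pt

\bibitem{et} J. Ara\'ujo, W. Bentz and P. J. Cameron, The existential transversal
property: a generalization of homogeneity and its impact on semigroups,
\emph{Trans. Amer. Math. Soc.} \textbf{374} (2021), 1155--1195.

\bibitem{ut} J. Ara\'ujo and P. J. Cameron, Two generalizations of homogeneity in
groups with applications to regular semigroups, \emph{Trans. Amer. Math. Soc.}
\textbf{368} (2016), 1159--1188.

\bibitem{road} J. Ara\'ujo and P. J. Cameron, Primitive groups, road closures,
and idempotent generation, arXiv:1611.08233.

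\bibitem{ams} J. Ara\'ujo, J. D. Mitchell and C. Schneider, Groups that together
with any transformation generate regular semigroups or idempotent generated
semigroups, \emph{J. Algebra} \textbf{343} (2011), 93--106.

\bibitem{bvm} A. E. Brouwer and H. Van Maldeghem, \emph{Strongly Regular Graphs},
Cambridge University Press, 2022.

\bibitem{cam} P. J. Cameron, \emph{Permutation Groups}, Cambridge University
Press, 1999.

\bibitem{atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and
R. A. Wilson, \emph{Atlas of Finite Groups}, Oxford University Press, 1985.

\bibitem{graham} R. L. Graham, On finite $0$-simple semigroups and graph theory,
\emph{Math. Systems Theory} \textbf{2} (1968), 325--339.

\bibitem{haemers} W. H. Haemers, Interlacing eigenvalues and graphs,
\emph{Linear Algebra Appl.} \textbf{226--228} (1995), 593--616.

\bibitem{higman} G. Higman, On the simple group of D. G. Higman and C. C. Sims,
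\emph{Illinois J. Math.} \textbf{13} (1969), 74--80.

\bibitem{howie} J. M. Howie, The subsemigroup generated by the idempotents of a
full transformation semigroup, \emph{J. London Math. Soc.} \textbf{41} (1966),
707--716.

\bibitem{huppert} B. Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem{petridis} G. Petridis, New proofs of Pl\"unnecke-type estimates for
product sets in groups, \emph{Combinatorica} \textbf{32} (2012), 721--733.

\bibitem{rudin} W. Rudin, Trigonometric series with gaps, \emph{J. Math. Mech.}
\textbf{9} (1960), 203--227.

\bibitem{taylor} D. E. Taylor, Regular $2$-graphs, \emph{Proc. London Math. Soc.}
(3) \textbf{35} (1977), 257--274.

\end{thebibliography}

\end{document}
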